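\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\prim}{\mathrm{prim}}
\title{The Hodge structure of the Hessian double cover\\
of a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ikeda's theorem which describes, over $\Z$, the
Hodge structure of the Hessian double cover of a nonsingular cubic surface
in terms of the associated cyclic cubic $3$-fold. The proof treats all
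nonsingular cubic surfaces at once, whatever their Eckardt points. As an
application, we recover the N\'eron-Severi lattice of the double cover for
a generic cubic surface.
\end{abstract}

\section{Introduction}
A nonsingular complex cubic surface $X=\{F=0\}\subset\PP^3$ has no periods
of its own, but two coverings attached to it do. The first is the cubic
$3$-fold $V=\{F+x_4^3=0\}\subset\PP^4$, a triple cover $\rho:V\to\PP^3$ with
Galois group $G\simeq\Z/3\Z$. Allcock, Carlson and Toledo \cite{act} used
its periods to uniformize the moduli of cubic surfaces. The second is the
minimal resolution $\phi:Y\to X$ of the double cover branched along the
Hessian of $F$. The $27$ lines $L$ on $X$ lift to disjoint rational curves
$L^+$ on $Y$. Put
\[
N=\phi^*H^2_{\prim}(X,\Z)+\sum_L\Z L^+\subset H^2(Y,\Z).
\]
Ikeda \cite[Theorem~5.8]{i} related the two coverings by an exact sequence
\begin{equation}\label{mi}
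0\longrightarrow\Bigl(\bigwedge^2H^3(V,\Z)(1)\Bigr)^{G}
\longrightarrow\frac{H^2(Y,\Z)}{N}\longrightarrow\Z/2\Z\longrightarrow0,
\end{equation}
whose first map is an isomorphism of Hodge structures on the primitive
parts. The purpose of this paper is a simpler proof of this result, which
is stated in full as Theorem~\ref{mt}.

We keep the geometric setting of \cite{i}. The surface $Y$ parametrizes
lines having triple contact with $X$, and the Fano surface $S$ of lines on
$V$ has a rational map of degree $3$ to $Y$. This gives a homomorphism
$\mu:H^2(Y,\Z)\to H^2(S,\Z)^G$. The cohomology of $S$ is known by
Clemens-Griffiths \cite{cg} and Collino \cite{c}, so the problem is to show
that $\mu$ is onto and, above all, that its kernel is exactly $N$.

In \cite{i}, the Cartan-Leray spectral sequence gives the surjectivity and
shows that $\sum\Z L^+$ has index $3^6$ in the kernel. The kernel is then
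identified by computing on $Y$. This uses the simple connectivity of $Y$,
deduced from its numerical invariants and a theorem of Horikawa, a local
analysis of $\phi$ at three types of points, relations among curves on $Y$
proved in three cases, and the determinant of a lattice of rank $27$
\cite[Remark~2.2, Theorem~3.2, Propositions~3.9 and~5.7]{i}.

We replace these steps by two observations on a primitive class
$\alpha\in H^2(X,\Z)$. First, $\mu(\phi^*\alpha)$ depends only on the
push-forward of $\alpha$ to $H^4(V,\Z)\simeq\Z$, and hence is zero.
Second, if $\phi^*\alpha$ lies in $\sum\Z L^+$, then $\alpha$ is divisible
by $3$, because $(L^+.L^+)=-3$. So the primitive lattice of $X$, which has
rank $6$, already accounts for an index $3^6$. The opposite bound follows
from the Gysin and Wang sequences of one circle bundle.

Besides standard facts, the proof uses only the results on arbitrary cubic
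$3$-folds quoted in Theorem~\ref{fano}. They are also used in \cite{i}, and
no result of \cite{i} is assumed. For the factor $\Z/2\Z$ we reproduce a
short computation of Beauville \cite{b}. For later work on quotients of
Fano surfaces and on zero-cycles on $Y$, see Roulleau \cite{r} and
Laterveer \cite{l}.

Section~\ref{vl} defines $Y$ as a variety of lines, and Section~\ref{dc}
checks that it is the resolved double cover. Section~\ref{ct} recalls the
cohomology of the Fano surface. Section~\ref{cs} contains the proof of
\eqref{mi}. Section~\ref{nsl} is an application, in which we compute
$\NS(Y)$ for a generic $X$.

\section{The variety of flex lines}\label{vl}
Recall that $H^2(X,\Z)$ is a unimodular lattice of rank $7$ generated by
the $27$ lines \cite[V.4]{h}. We write $\deg\alpha$ for the intersection
number of $\alpha\in H^2(X,\Z)$ with a plane section. The kernel
$H^2_{\prim}(X,\Z)$ of $\deg$ has rank $6$.

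Let $\Lambda$ be the Grassmannian of lines in $\PP^3$, and let $\Gamma$ be
the $5$-dimensional variety of pairs $(p,L)\in\PP^3\times\Lambda$ with
$p\in L$. Locally on $\Gamma$ we choose holomorphically varying vectors
$v,w\in\C^4$ which span $L$, with $p=[v]$, and we expand
\[
F(v+tw)=f_0+f_1t+f_2t^2+f_3t^3.
\]
The equations $f_0=f_1=f_2=0$ define a closed subscheme $Y\subset\Gamma$,
independent of the choices. It consists of the pairs such that $F|_L$
vanishes to order at least $3$ at $p$. Let $\phi:Y\to X$ and
$\psi:Y\to\Lambda$ be the projections, and let
$\lambda=\psi^*[\mathcal{O}_\Lambda(1)]\in H^2(Y,\Z)$ be the Pl\"ucker
class. For a line $L\subset X$, the curve $L^+=\{(p,L)\mid p\in L\}$ is
mapped isomorphically to $L$ by $\phi$. These $27$ curves are disjoint, and
their union $Y_\infty$ is the locus $f_3=0$ in $Y$.

\begin{proposition}\label{sm}
$Y$ is nonsingular of pure dimension $2$, and $(L^+.L^+)=-3$ for every line
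$L\subset X$.
\end{proposition}
\begin{proof}
After a change of homogeneous coordinates, a given point $(p,L)\in Y$ is
the origin of the chart $v=(1,u,a_2,a_3)$, $w=(0,1,b_2,b_3)$ of $\Gamma$.
Then $F(x_0,x_1,0,0)=cx_1^3$ for some $c\in\C$. For $i=2,3$, put
$Q_i(x_0,x_1)=\frac{\partial F}{\partial x_i}(x_0,x_1,0,0)$. The
derivatives of $F(v+tw)$ with respect to $u,a_2,b_2,a_3,b_3$ at the origin
are
\[
3ct^2,\quad Q_2(1,t),\quad tQ_2(1,t),\quad Q_3(1,t),\quad tQ_3(1,t).
\]
Since $X$ is nonsingular at $p$, one of the $Q_i(1,0)$ is nonzero. So if
$c\ne0$, these polynomials span $\C[t]/(t^3)$, and $df_0,df_1,df_2$ are
independent. If $c=0$, then $L\subset X$, and $Q_2,Q_3$ have no common zero
on $L$ because $X$ is nonsingular along $L$. The last four polynomials are
then linearly independent, hence so are $df_0,\dots,df_3$. Thus $Y$ is
nonsingular of dimension $2$, and $f_3$ vanishes simply along $Y_\infty$.

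On $Y$ we have $F(t_0v+t_1w)=f_3t_1^3$. Hence $F$ defines a cubic form on
the line bundle $\mathcal{T}$ with fibers
$\langle v,w\rangle/\langle v\rangle$, and
$\mathcal{O}_Y(Y_\infty)\simeq\mathcal{T}^{\otimes(-3)}$. The bundle
$\mathcal{T}|_{L^+}\simeq\mathcal{O}^{\oplus2}/\mathcal{O}(-1)$ has degree
$1$, so $(L^+.L^+)=(Y_\infty.L^+)=-3$.
\end{proof}

\section{The Hessian double cover}\label{dc}
The following proposition shows that $Y$ is the surface described in the
Introduction. It plays no other role in the proof.

\begin{proposition}
$Y$ is the minimal resolution of the finite double cover of $X$ branched
along the divisor $B$ of $\det(\partial^2F/\partial x_i\partial x_j)$.
\end{proposition}
\begin{proof}
Let $H_v$ be the bilinear form given by the Hessian matrix of $F$ at $v$.
Then $H_v(v,\cdot)=2\,dF_v$, $f_1=dF_v(w)$ and $2f_2=H_v(w,w)$. Locally on
$X$, choose a frame $v,w_1,w_2,n$ of $\C^4$ such that $p=[v]$, the vectors
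$v,w_1,w_2$ span $\Ker dF_v$, and $H_v(v,n)=1$. Put
\[
a=H_v(w_1,w_1),\qquad b=H_v(w_1,w_2),\qquad c=H_v(w_2,w_2).
\]
The Gram matrix of $H_v$ has first row and column $(0,0,0,1)$. So its
determinant is $b^2-ac$, which is therefore a local equation of $B$.

The equations $f_0=f_1=0$ define the $\PP^1$-bundle $\PP(T_X)$ of tangent
lines. Writing $w=\xi w_1+\eta w_2$, we see that $Y$ is the divisor
$a\xi^2+2b\xi\eta+c\eta^2=0$ in it. This equation says that $[\xi:\eta]$ is
an eigenline of
\[
R=\begin{pmatrix}b&c\\-a&-b\end{pmatrix}.
\]
The eigenvalue $z$ satisfies $z^2=b^2-ac$. A change of frame conjugates $R$
and multiplies it by a unit. Hence these equations glue to a double cover
$Y'$ of $X$ branched along $B$, and $z$ defines a morphism $Y\to Y'$. (The
cover is determined by $B$, since $\operatorname{Pic}X$ is torsion free.)
Where $R\ne0$, the matrix $R-z$ has rank $1$ on $Y'$, and its kernel gives
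an inverse morphism.

If $R=0$ at $p$, the tangent plane section has a triple point at $p$, so it
consists of three lines through $p$. They are distinct, because a cubic
$x_3Q+x_2^2l=0$ is singular at $x_2=x_3=Q=0$. As $X$ has finitely many
lines, there are finitely many such $p$. So $Y'$ has isolated hypersurface
singularities and is normal, and $Y\to Y'$ is a resolution. Each
exceptional curve $C$ is a fiber of $\PP(T_X)$, and adjunction gives
$(K_Y.C)=-2+2=0$. Hence no $(-1)$-curve is contracted.
\end{proof}

\section{Cohomology of Fano surfaces}\label{ct}
In this section $V\subset\PP^4$ is any nonsingular cubic $3$-fold. The
group $H^3(V,\Z)$ is free of rank $10$, and its Tate twist $H^3(V,\Z)(1)$
has weight $1$. By the Lefschetz theorem, $H^4(V,\Z)\simeq\Z$ is generated
by the class $[\ell]$ of a line. Let $S$ be the variety of lines on $V$,
and let
\[
W=\{(x,\ell)\in V\times S\mid x\in\ell\},
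\]
with projections $\ev:W\to V$ and $\pi:W\to S$. The class of an incidence
divisor is $\tau=\pi_*\ev^*[\ell]\in H^2(S,\Z)$.

\begin{theorem}[Clemens-Griffiths \cite{cg}, Collino \cite{c}]\label{fano}
\leavevmode
\begin{enumerate}
\item $S$ is a nonsingular connected projective surface, and $H^2(S,\Z)$ is
free of rank $45$.
\item $\pi_*\ev^*:H^3(V,\Z)(1)\to H^1(S,\Z)$ is an isomorphism of Hodge
structures. It identifies the Albanese variety $A$ of $S$ with the
intermediate Jacobian of $V$.
\item Let $\iota:S\to A$ be the Albanese map and $\theta\in H^2(A,\Z)$ the
principal polarization given by the cup product on $H^3(V,\Z)$. Then
$\iota_*[S]=\theta^3/3!$ and $\iota^*\theta=2\tau$, and the Pl\"ucker class
of $S$ is $3\tau$.
\end{enumerate}
\end{theorem}

The absence of torsion in (1) is equivalent to that in $H_1(S,\Z)$, which
is due to Collino. For the rest, see
\cite[\S\S7--10, Theorem~11.19, Lemma~11.27, Proposition~13.1]{cg}.

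By (2), we may regard $\iota^*$ on $H^2(A,\Z)$ as the morphism of Hodge
structures
\[
\iota^*:\bigwedge^2H^3(V,\Z)(1)\longrightarrow H^2(S,\Z);\
a\wedge b\longmapsto\pi_*\ev^*a\cup\pi_*\ev^*b,
\]
where the twist is taken before the exterior power. It commutes with the
projective automorphisms of $V$. Define $\kappa:\bigwedge^2H^3(V,\Z)\to\Z$
by $\kappa(a\wedge b)=\int_Va\cup b$. The proof of the next result is
Beauville's.

\begin{proposition}[\cite{c}, \cite{b}]\label{two}
We have $(\tau.\tau)=5$ and $(\iota^*x.\tau)=\pm2\kappa(x)$. The map
$\iota^*$ is injective, and its image consists of the classes $\beta$ for
which $(\beta.\tau)$ is even.
\end{proposition}
\begin{proof}
Choose a symplectic basis $a_1,b_1,\dots,a_5,b_5$ for the polarization, so
that $\theta=\sum\theta_i$ with $\theta_i=a_i\wedge b_i$. Up to one overall
sign, $\kappa$ is $1$ on each $\theta_i$ and $0$ on the other $40$ basic
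monomials. By Theorem~\ref{fano}(3),
\[
(\iota^*x.\iota^*y)=\int_Axy\sum_{i<j<k}\theta_i\theta_j\theta_k.
\]
For this form, the $40$ monomials split into $20$ mutually orthogonal
unimodular planes $\langle a_i\wedge a_j,\,b_i\wedge b_j\rangle$ and
$\langle a_i\wedge b_j,\,b_i\wedge a_j\rangle$ with $i<j$. The $\theta_i$
are orthogonal to them and have Gram matrix $(1-\delta_{ij})$, with
eigenvalues $4,-1,-1,-1,-1$. So the form has determinant $\pm4$. Since
$H^2(S,\Z)$ is unimodular of rank $45$, the map $\iota^*$ is injective and
its image has index $2$.

From $2\tau=\sum\iota^*\theta_i$ we get $(\iota^*x.\tau)=\pm2\kappa(x)$ and
$(\tau.\tau)=5$. Hence the classes $\beta$ with $(\beta.\tau)$ even form a
subgroup of index $2$ which contains the image, and so equals it.
\end{proof}

\section{Periods of the double cover}\label{cs}
Now let $V=\{F+x_4^3=0\}$, and let $\rho:V\to\PP^3$ be the projection from
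$o=[0:0:0:0:1]\notin V$. The group $G=\Gal(\rho)$ is generated by
$\sigma:x_4\mapsto\omega x_4$, where $\omega$ is a primitive cube root of
unity. We identify $X$ with the hyperplane section $x_4=0$ of $V$. Let
$S^\circ\subset S$ be the complement of the $27$ points given by the lines
on $X$, and let $U=Y\setminus Y_\infty$. Every $\ell\in S^\circ$ meets $X$
transversally in one point.

\begin{lemma}\label{cov}
The map $q:S^\circ\to U;\ \ell\mapsto(\ell\cap X,\rho(\ell))$ is an
unramified Galois covering with group $G$.
\end{lemma}
\begin{proof}
A line not contained in $\{x_4=0\}$ is spanned by vectors $(v,0)$ and
$(w,s)$ with $s\ne0$. It lies on $V$ if and only if $F(v+tw)=-s^3t^3$ for
all $t$. In that case $v$ and $w$ are independent, as $o\notin V$. So $q$
takes values in $U$. Over an open subset of $U$ on which $v,w$ are chosen,
$S^\circ$ is the covering $s^3=-f_3$, and $\sigma$ multiplies $s$ by
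$\omega$.
\end{proof}

In particular $U$ and $Y$ are connected. Removing finitely many points from
a real $4$-manifold does not change its cohomology in degrees $\le2$. So we
can define
\[
\mu:H^2(Y,\Z)\longrightarrow H^2(U,\Z)\overset{q^*}{\longrightarrow}
H^2(S^\circ,\Z)^G=H^2(S,\Z)^G.
\]

\begin{lemma}\label{up}
$\mu$ is surjective, and $\sum_L\Z L^+$ is a subgroup of index at most
$3^6$ in $\Ker\mu$.
\end{lemma}
\begin{proof}
In this proof coefficients are in $\Z$ unless indicated. The exact sequence
$H^0(Y_\infty)\to H^2(Y)\to H^2(U)\to H^1(Y_\infty)=0$ gives
$H^2(U)=H^2(Y)/\sum\Z L^+$. So we have to show that
$q^*:H^2(U)\to H^2(S)^G$ is onto, with kernel of order at most $3^6$.

We have $H^1(S,\Q)^G\simeq H^3(V,\Q)^G=H^3(\PP^3,\Q)=0$. Hence $H^1(U)=0$.
Moreover $\sigma$ has characteristic polynomial $(t^2+t+1)^5$ on
$H^1(S)\simeq\Z^{10}$, so $H^1(S)/(1-\sigma)H^1(S)$ has order $3^5$.

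Let $G$ act on the unit circle $\mathbf{T}\subset\C$ by
$\sigma z=\omega z$, and put $M=(S^\circ\times\mathbf{T})/G$. The first
projection $M\to U$ is a principal circle bundle. Its transition functions
are cube roots of unity, so its Euler class $e$ satisfies $3e=0$. Its Gysin
sequence is
\[
\Z\overset{e}{\longrightarrow}H^2(U)\longrightarrow H^2(M)
\longrightarrow H^1(U)=0.
\]
The second projection $M\to\mathbf{T}/G$ is a fiber bundle over a circle,
with fiber $S^\circ$ and with a generator of $G$ as monodromy. Its Wang
sequence gives
\[
0\longrightarrow\frac{H^1(S)}{(1-\sigma)H^1(S)}\longrightarrow H^2(M)
\longrightarrow H^2(S)^G\longrightarrow0.
\]
The composition $S^\circ\hookrightarrow M\to U$ is $q$. So $q^*$ is a
composition of two surjections, whose kernels have orders at most $3$ and
$3^5$.
\end{proof}

\begin{lemma}\label{deg}
$\mu(\phi^*\alpha)=(\deg\alpha)\,\tau$ for every $\alpha\in H^2(X,\Z)$.
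\end{lemma}
\begin{proof}
Let $i:X\to V$ be the inclusion. Then $i_*\alpha=(\deg\alpha)[\ell]$ in
$H^4(V,\Z)$. On $W^\circ=\pi^{-1}(S^\circ)$ the map $\ev$ is transversal to
$X$, since this already holds on each fiber of $\pi$. The inverse image of
$X$ is the image of the section $j:S^\circ\to W^\circ$,
$\ell\mapsto(\ell\cap X,\ell)$, and $\ev\circ j=i\circ\phi\circ q$. By the
naturality of the Thom class,
\[
\ev^*i_*\alpha=j_*q^*\phi^*\alpha\quad\text{in }H^4(W^\circ,\Z).
\]
Apply $\pi_*$, which commutes with restriction to $S^\circ$. Since
$\pi\circ j$ is the identity, we obtain
$(\deg\alpha)\,\tau|_{S^\circ}=q^*\phi^*\alpha$.
\end{proof}

\begin{proposition}\label{iso}
The kernel of $\mu$ is $N=\phi^*H^2_{\prim}(X,\Z)+\sum_L\Z L^+$, and $\mu$
induces an isomorphism of Hodge structures
\[
\bar\mu:H^2(Y,\Z)/N\overset{\sim}{\longrightarrow}H^2(S,\Z)^G.
\]
Moreover $(\mu(y).\tau)=(y.\lambda)$ for all $y\in H^2(Y,\Z)$.
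\end{proposition}
\begin{proof}
Write $P=H^2_{\prim}(X,\Z)$ and $K=\Ker\mu/\sum\Z L^+$. By Lemma~\ref{deg},
$\phi^*$ induces a homomorphism $g:P\to K$. Suppose that $g(\alpha)=0$,
that is, $\phi^*\alpha=\sum n_LL^+$ with $n_L\in\Z$. By
Proposition~\ref{sm},
\[
(\alpha.L)=(\phi^*\alpha.L^+)=-3n_L
\]
for every line $L\subset X$. The lines generate the unimodular lattice
$H^2(X,\Z)$, so $\alpha\in P\cap3H^2(X,\Z)=3P$. Thus $\Ker g\subset3P$, and
Lemma~\ref{up} gives
\[
3^6=|P/3P|\le|g(P)|\le|K|\le3^6.
\]
Hence $g$ is onto, which means that $\Ker\mu=N$. As $\mu$ is surjective,
$\bar\mu$ is bijective.

Let $\epsilon:\tilde S\to S$ be a sequence of blow-ups over
$S\setminus S^\circ$ such that $q$ extends to a morphism
$\tilde q:\tilde S\to Y$, necessarily of degree $3$. Then
$\mu=\epsilon_*\tilde q^*$, because the two sides agree after restriction
to $S^\circ$. So $\mu$ is a morphism of Hodge structures. The projection
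$\rho$ is linear and injective on every line of $V$. Hence
$\ell\mapsto\rho(\ell)$ is a morphism $r:S\to\Lambda$ which preserves the
tautological bundles, and $r^*[\mathcal{O}_\Lambda(1)]=3\tau$ by
Theorem~\ref{fano}(3). Since $\psi\circ\tilde q=r\circ\epsilon$, we have
$\tilde q^*\lambda=3\epsilon^*\tau$, and
\[
3(\mu(y).\tau)=(\tilde q^*y.\tilde q^*\lambda)=3(y.\lambda).\qedhere
\]
\end{proof}

In particular $\lambda$ is orthogonal to $N$. We denote by
$(H^2(Y,\Z)/N)_0$ the subgroup of classes orthogonal to $\lambda$, and by
$(\bigwedge^2H^3(V,\Z)(1))_0$ the kernel of $\kappa$.

\begin{theorem}[Ikeda \cite{i}, Theorem~5.8]\label{mt}
For every nonsingular cubic surface $X$, the natural homomorphism
\[
\bar\mu^{-1}\circ\iota^*:\Bigl(\bigwedge^2H^3(V,\Z)(1)\Bigr)^{G}
\longrightarrow
\frac{H^2(Y,\Z)}{\phi^*H^2_{\prim}(X,\Z)+\sum_L\Z L^+}
\]
is an injective morphism of Hodge structures with cokernel $\Z/2\Z$. It
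restricts to an isomorphism of Hodge structures
\[
\Bigl(\bigwedge^2H^3(V,\Z)(1)\Bigr)_0^{G}\simeq
\Bigl(\frac{H^2(Y,\Z)}{\phi^*H^2_{\prim}(X,\Z)+\sum_L\Z L^+}\Bigr)_0.
\]
\end{theorem}
\begin{proof}
The morphism $\iota^*$ is injective and $G$-equivariant, so $\iota^*x$ is
invariant if and only if $x$ is. By Propositions~\ref{two} and~\ref{iso},
$\bar\mu^{-1}\circ\iota^*$ is therefore an injective morphism of Hodge
structures, whose image consists of the classes $y$ with $(y.\lambda)$
even. For a line $L\subset X$, Lemma~\ref{deg} gives
$(\phi^*L.\lambda)=(\tau.\tau)=5$. So the cokernel is $\Z/2\Z$, generated
by $\phi^*L$. Every class orthogonal to $\lambda$ lies in the image, and
$(\bar\mu^{-1}\iota^*x.\lambda)=\pm2\kappa(x)$. This proves the last
assertion.
\end{proof}

\section{The generic N\'eron-Severi lattice}\label{nsl}
The next theorem is proved in \cite{i} by computing the infinitesimal
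variation of Hodge structure of $Y$. It also follows from Theorem~\ref{mt}
by the usual Noether-Lefschetz argument, given the following result of
\cite[(2.6), (2.16)--(2.20)]{act}. We have $H^3(V,\C)=E\oplus\bar E$, where
$E$ is a $5$-dimensional eigenspace of $\sigma$ whose Hodge component
$E^{2,1}$ is a line. Let $F$ vary in a small ball $\Delta$ in the space of
nonsingular cubic forms, and identify the cohomology groups by parallel
transport. Then $F\mapsto E^{2,1}$ is an open holomorphic map from $\Delta$
to the space $\PP(E)$ of lines in $E$.

\begin{theorem}[Ikeda \cite{i}, Theorem~6.1]
For $F$ outside a countable union of proper analytic subsets of $\Delta$,
\[
\NS(Y)=\phi^*H^2(X,\Z)+\sum_L\Z L^+.
\]
\end{theorem}
\begin{proof}
The cup product makes $\bar E$ dual to $E$, so
\[
\Bigl(\bigwedge^2H^3(V,\C)\Bigr)^G=E\otimes\bar E\simeq\End(E).
\]
A Hodge class corresponds to an endomorphism which preserves the Hodge
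decomposition, and so has $E^{2,1}$ as an eigenline. The eigenlines of a
nonscalar endomorphism form a proper closed algebraic subset of $\PP(E)$,
and there are only countably many rational classes. Hence, outside
countably many proper analytic subsets of $\Delta$, all invariant rational
Hodge classes are scalars.

For such $F$, the free group $\mu(\NS(Y))$ has rank at most $1$ by
Theorem~\ref{mt}. It contains $\tau=\mu(\phi^*L)$, which is indivisible
because $(\tau.\tau)=5$. Therefore $\NS(Y)=N+\Z\phi^*L$. This is the
assertion, since $H^2(X,\Z)=H^2_{\prim}(X,\Z)+\Z L$.
\end{proof}

\end{document}
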